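\documentclass[10pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}

\title[Watermelons with arbitrarily many branches]{The height and range of watermelons without wall and with arbitrarily many branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find the exact law of the height of a random $p$-watermelon of length $2n$ without wall, and the limit laws and moments of its height and range for every growth rate of $p$. If $p\to\infty$ and $p=o(n^2)$, the height has GOE Tracy--Widom fluctuations and the range converges to a sum of two independent such variables. The error is $O(p^{-2/3}+(p/n^2)^{2/3})$ uniformly in $n$ and $p$, and for the height this order is optimal. For $p$ of order $n^2$ the limits are discrete.
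\end{abstract}
\maketitle

\section{Introduction}

\emph{Vicious walkers} are random walkers that never occupy the same site at the same time. They go back to Fisher's work on wetting and melting~\cite{Fisher}, and their trajectories are families of non-intersecting lattice paths. We study one such family. A \emph{$p$-watermelon of length $2n$} (without wall) consists of $p$ paths in $\Z^2$, its branches, such that
\begin{itemize}
\item for $0\le i<p$, the $i$-th path leads from $(0,2i)$ to $(2n,2i)$,
\item every step is $(1,1)$ or $(1,-1)$, and
\item no lattice point lies on two of the paths.
\end{itemize}
These objects are equivalent to lozenge tilings of a hexagon with sides $n,n,p$. We choose one uniformly at random and consider two parameters:
\begin{itemize}
\item the \emph{height} $H=H_{n,p}$, the largest ordinate visited by a branch;
\item the \emph{range} $R=R_{n,p}$, the largest minus the smallest ordinate visited.
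\end{itemize}

For fixed $p$ and $n\to\infty$, Feierl~\cite{Feierl} determined the weak limits of $H$ and $R$ and gave two-term asymptotics for the moments of $H$. The height of $p$ non-intersecting Brownian bridges, which is the continuum limit, was studied by Schehr et al.~\cite{SMCR} and by Kobayashi, Izumi and Katori~\cite{KIK}. Nguyen and Remenik~\cite{NR} then showed that its square is, up to a factor, the largest eigenvalue of a Laguerre orthogonal ensemble. Hence the GOE Tracy--Widom law $F$ appears if first $n\to\infty$ and then $p\to\infty$. For this Laguerre eigenvalue, Ma~\cite{Ma} proved the rate $O(p^{-2/3})$ on half-lines, and Rahman~\cite{Rahman} recently gave a Fredholm determinant that is a continuum counterpart of the one used below.

On the lattice, when $p$ is proportional to $n$, the top branch converges locally to the Airy process minus a parabola (see Petrov~\cite{Petrov} and Aggarwal and Huang~\cite{AH}). By a theorem of Johansson~\cite{Joh}, the maximum of that process has law $F$ up to scaling. Ayyer, Chhita and Johansson~\cite{ACJ} proved a GOE limit for the maximum of the top path in alternating sign matrices. The width studied by Baik and Liu~\cite{BL} compares the two outer paths at equal times; it differs from the range and has GUE fluctuations. We know of no earlier result for $H$ that is uniform in $n$ and $p$, and of no limit theorem for $R$ with $p\to\infty$.

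In this paper $p$ is unrestricted. Put
\begin{equation}\label{eq:par}
\omega=\sqrt{p(2n+p)},\qquad \sigma=\frac12\Bigl(\frac{n^2}{\omega}\Bigr)^{1/3},\qquad \eps=p^{-2/3}+\Bigl(\frac{p}{n^2}\Bigr)^{2/3},
\end{equation}
and let $\chi,\chi'$ be independent with distribution function $F$. Our main results, Theorems~\ref{thm:height} and~\ref{thm:range}, imply that for all $n,p\ge1$ and all integers $x$,
\begin{align*}
\P\{H\le x\}&=\P\Bigl\{\chi\le \frac{x-\omega-p+2}{\sigma}\Bigr\}+O(\eps),\\
\P\{R\le x\}&=\P\Bigl\{\chi+\chi'\le\frac{x-2\omega+3/2}{\sigma}\Bigr\}+O(\eps),
\end{align*}
with absolute constants. For small $\eps$ all moments converge at the same rate, and no other centring and scaling of $H$ gives an error of smaller order.

The quantity $\eps$ tends to zero exactly when $p\to\infty$ and $p=o(n^2)$. The remaining regimes are treated with the help of an exact result. Theorem~\ref{thm:exact} identifies $H$ with the top particle of a discrete orthogonal ensemble, which is a lattice version of the Nguyen--Remenik identity, and gives a duality between few and many branches. Theorem~\ref{thm:fixed} deals with fixed $p$, and corrects a coefficient in~\cite{Feierl}. Theorem~\ref{thm:dense} deals with bounded $n^2/p$.

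Section~\ref{sec:prel} provides a determinant formula and two tools. Section~\ref{sec:height} is devoted to the height and Section~\ref{sec:range} to the range.

\section{Preliminaries}\label{sec:prel}

Let $A=A_{n,p}=H-2p+2$, and let $-B$ be the smallest ordinate visited. The variables $A$ and $B$ have the same law on $\{0,\dots,n\}$, and $R=A+B+2p-2$. The letters $c,C$ denote positive absolute constants that may change from line to line. We write $x\lesssim y$ for $x\le Cy$, and $x\asymp y$ for $x\lesssim y\lesssim x$; a subscript indicates further dependence. We put $s_\pm=\max(\pm s,0)$. The trace and Hilbert--Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$.

Let $Z=\{-\frac{p-1}2,-\frac{p-3}2,\dots,\frac{p-1}2\}$, and define the entire function
\[
f(z)=\frac{\prod_{j\in Z}(z-j)}{\Gamma(n+\frac{p+1}2+z)\,\Gamma(n+\frac{p+1}2-z)}.
\]
It satisfies $f(-z)=(-1)^pf(z)$, and it vanishes at all $x\in Z+\Z$ with $|x|\ge n+\frac{p+1}2$. The recurrence of the gamma function gives
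\begin{equation}\label{eq:rec}
\frac{f(\zeta+\frac12)}{f(\zeta-\frac12)}=\frac{n-J(\zeta)}{n+J(\zeta)},\qquad J(\zeta)=\zeta-\frac{\omega^2}{4\zeta}.
\end{equation}

\begin{lemma}\label{lem:det}
For integers $a,b\ge0$ put $\alpha=(a+p)/2$ and $\beta=(b+p)/2$. Let $G$ be the group generated by the reflections $z\mapsto2\alpha-z$ and $z\mapsto-2\beta-z$, and let $\sgn g$ be the slope of $g\in G$. Then
\[
\P\{A\le a,B\le b\}=\det_{j,k\in Z}\Bigl(\delta_{jk}+\sum_{g\ne\mathrm{id}}\sgn(g)\frac{f(gj)}{f'(j)\,(gj-k)}\Bigr).
\]
Keeping only the term $gz=2\alpha-z$ gives $\P\{A\le a\}$.
\end{lemma}
\begin{proof}
Halve the ordinates and translate, so that the branches start and end in $Z$. The event says that no branch touches $\alpha$ or $-\beta$. By the Lindstr\"om--Gessel--Viennot formula and the reflection principle (see \cite[Lemma~1]{Feierl}), its probability is
\[
\det_{j,k\in Z}\Bigl(\sum_{g\in G}\sgn(g)\binom{2n}{n+gj-k}\Bigr)\Big/\det_{j,k\in Z}\Bigl(\binom{2n}{n+j-k}\Bigr).
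\]
With one wall, only the identity and one reflection occur. For $k\in Z$, the function $x\mapsto\binom{2n}{n+x-k}$ is a polynomial of degree $p-1$ divided by the denominator of $f(x)$. Lagrange interpolation therefore gives
\[
\binom{2n}{n+x-k}=\sum_{i\in Z}\frac{f(x)}{f'(i)(x-i)}\binom{2n}{n+i-k},\qquad x\notin Z.
\]
So the matrix in the denominator is a right factor of the one in the numerator. Conjugate the other factor by $\operatorname{diag}(f'(j))$.
\end{proof}

For $0\le a<n$ put $q=n-a$ and $t_j=\frac{a+1}2+j$. Cancelling gamma functions, we find
\begin{equation}\label{eq:phi}
\varphi_a(u):=\frac{f(\alpha+u)}{f(\alpha-u)}=\frac{\Theta_p(u)\,\Theta_q(u)}{\Theta_{p+q+a}(u)},\qquad \Theta_k(u)=\prod_{j=0}^{k-1}\frac{t_j+u}{t_j-u}.
\end{equation}
The poles of $\varphi_a$ in the right half-plane are the $t_j$ with $j<\min(p,q)$. The one-wall case of Lemma~\ref{lem:det} thus reads
\begin{equation}\label{eq:cauchy}
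\P\{A\le a\}=\det_{0\le j,k<\min(p,q)}\Bigl(\delta_{jk}+\frac{\operatorname{Res}_{u=t_j}\varphi_a(u)}{t_j+t_k}\Bigr).
\end{equation}

The next lemma controls lower tails. The inequality behind it was used in a similar way for Coulomb gases in~\cite{BKM}.

\begin{lemma}\label{lem:lc}
For all integers $a$ we have $\P\{A\le a-2\}\,\P\{A\le a+2\}\le\P\{A\le a\}^2$.
\end{lemma}
\begin{proof}
A special case of \cite[Theorem~1.2]{HKS} says the following. If $S_1,S_2,S_3\subset\Z^d$ are finite, and if $\lfloor\frac{x+y}2\rfloor$ and $\lceil\frac{x+y}2\rceil$ (taken coordinatewise) lie in $S_3$ for all $x\in S_1$, $y\in S_2$, then $|S_1||S_2|\le|S_3|^2$.

Encode a watermelon by the numbers $x_i(t)$ of up steps of the $i$-th branch until time $t$. The constraints are $x_i(0)=0$, $x_i(2n)=n$, $0\le x_i(t+1)-x_i(t)\le1$ and $x_i(t)\le x_{i+1}(t)$. Both rounded averages preserve them. Moreover, $A\le a$ means $x_{p-1}(t)\le\lfloor(t+a)/2\rfloor$ for all $t$, and replacing $a$ by $a\pm2$ changes this bound by $\pm1$.
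\end{proof}

Let $\cA_s$ be the operator on $L^2(0,\infty)$ with kernel $\Ai(x+y+s)$. It is a self-adjoint trace class contraction, and $F(s)=\det(I-\cA_s)$ by Ferrari and Spohn~\cite{FS}. We use the standard facts that $F'>0$, that $1-F(s)\lesssim e^{-s}$, and that $F'$ and $F''$ decay faster than any power.

\begin{lemma}\label{lem:op}
\textup{(i)} Let $\xi,\eta\in L^2$, and suppose that $\Re x(z)+\Re y(z')\ge\delta>0$ for all $z,z'$. The kernel $\xi(z)\eta(z')/(x(z)+y(z'))$ has trace norm at most $\|\xi\|\|\eta\|/\delta$. Replacing $x$ by $x+j$, $j\ge0$, changes it by at most $j\|\xi\|\|\eta\|/\delta^2$ in trace norm.

\textup{(ii)} Let $X,Y$ be Hilbert--Schmidt operators with $YX=\cA_s$, and let $\|E\|_1(1+\|X\|\|Y\|)\le\frac12$. Then
\[
|\det(I-XY-E)|\lesssim M(s):=\exp(-cs_-^{3/2}).
\]
If instead $YX=\cA_s\oplus\cA_t$, the bound is $M(s)M(t)$.
\end{lemma}
\begin{proof}
For (i), write $1/(x+y)=\int_0^\infty e^{-xv}e^{-yv}\,dv$ and bound the rank one operators under the integral. For the second claim use $1-e^{-jv}\le jv$.

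For (ii), put $\cA=YX$ and $E'=YE(I-E)^{-1}X$. Then $\|E'\|_1\le1$ and
\[
\det(I-XY-E)=\det(I-E)\det(I-\cA-E').
\]
Define $T=\max(I-\cA,\frac14)$ by functional calculus. As $T^{-1}(I-\cA)$ is a contraction, the $i$-th singular value of $T^{-1}(I-\cA-E')$ exceeds $1$ by at most four times that of $E'$. Hence $|\det(I-\cA-E')|\le e^4\det T$. On $[-1,1]$ we have $\max(1-\lambda,\frac14)\le e^{-\lambda-\lambda^2/4}$, so that $\det T\le\exp(-\tr\cA-\frac14\|\cA\|_2^2)$. Finally, $\tr\cA_s=\frac12\int_s^\infty\Ai$ is bounded, and $\|\cA_s\|_2^2=\int_0^\infty x\Ai(x+s)^2dx\ge cs_-^{3/2}-C$.
\end{proof}

\section{Height}\label{sec:height}

We begin with two identities that hold for all values of the parameters.

\begin{theorem}\label{thm:exact}
\textup{(a)} Choose $\ell_1<\dots<\ell_p$ in $\{\frac12,\frac32,\dots\}$ with probability proportional to
\begin{equation}\label{eq:dloe}
\prod_{i<j}(\ell_j^2-\ell_i^2)\prod_{i=1}^p\ell_i\binom{2n+2p-1}{n+p-\frac12+\ell_i}.
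\end{equation}
Then $H_{n,p}$ has the same law as $\ell_p+p-\frac32$.

\textup{(b)} For $p,q\ge1$ and $a\ge0$ we have $\P\{A_{q+a,p}\le a\}=\P\{A_{p+a,q}\le a\}$.
\end{theorem}
\begin{proof}
Part (b) holds because \eqref{eq:phi} and \eqref{eq:cauchy} are symmetric in $p$ and $q$.

For (a), let $\delta=(\frac12,\frac32,\dots,p-\frac12)$ and $S_x=\det(z_j^{x_i}-z_j^{-x_i})$. Thus $S_x$ is the antisymmetrisation of the monomial $z^x$ under permutations and inversions of $z_1,\dots,z_p$. Macdonald's identity \cite[I.5, Example~16]{Mac} states that
\[
\frac{S_{\delta+a/2}}{S_\delta}=(z_1\cdots z_p)^{-a/2}\sum_{\lambda_1\le a}s_\lambda(z_1,\dots,z_p),
\]
where $a/2$ is added to every coordinate and $s_\lambda$ is a Schur polynomial. The left-hand side is invariant under permutations and inversions. Hence $S_{\delta+a/2}^2/S_\delta$ is the antisymmetrisation of $z^\delta\sum_{\lambda_1\le a}s_\lambda$. Antisymmetrising first over permutations and using the bialternant formula for $s_\lambda$, we get
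\begin{equation}\label{eq:okada}
S_{\delta+a/2}^2=S_\delta\sum_{\ell_p<a+p}S_\ell ,
\end{equation}
where $\ell$ runs over increasing tuples in $\{\frac12,\frac32,\dots\}$. This product formula is due to Okada~\cite{Okada}.

Set $z_j=e^{i\theta_j}$ and integrate \eqref{eq:okada} against $\prod_j(2\cos\frac{\theta_j}2)^{2n}d\theta_j$ over $[0,\pi]^p$. By Andr\'eief's identity, $S_xS_y$ becomes a fixed non-zero multiple of
\[
N(x,y)=\det\Bigl(\binom{2n}{n+x_i-y_j}-\binom{2n}{n+x_i+y_j}\Bigr).
\]
By the reflection principle, $N(\delta+\frac a2,\delta+\frac a2)$ counts the watermelons with $A\le a$. This number therefore equals $\sum_{\ell_p<a+p}N(\ell,\delta)$.

The $(i,j)$ entry of $N(\ell,\delta)$ is $\binom{2n+2p-1}{n+p-1/2+\ell_i}$ times an odd polynomial in $\ell_i$ of degree at most $2p-1$, whose coefficients depend only on $j,n,p$. By Vandermonde's formula, $N(\ell,\delta)$ is a constant multiple of \eqref{eq:dloe}. (It is the number of stars with a wall, evaluated in~\cite{KGV}.) So $A$ has the law of $\ell_p-p+\frac12$.
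\end{proof}

Let $\lambda_p$ be the largest coordinate under the density proportional to $\prod_{i<j}|y_i-y_j|\prod_ie^{-y_i/2}$ on $(0,\infty)^p$. This is the largest eigenvalue of a real Wishart matrix built from a $(p+1)\times p$ standard Gaussian matrix. Let $L_p$ be its distribution function.

\begin{theorem}\label{thm:fixed}
For fixed $p$ and $k\in\{1,2,\dots\}$, and uniformly in $a\ge0$,
\begin{gather*}
\P\{A\le a\}=L_p\Bigl(\frac{2(a+p)^2}n\Bigr)+O_p(n^{-1}),\\
\E\bigl(H-p+\tfrac32\bigr)^k=\E(\lambda_p/2)^{k/2}\,n^{k/2}+O_{p,k}(n^{k/2-1}).
\end{gather*}
\end{theorem}
\begin{proof}
Put $x_i=\ell_i/\sqrt n$. By Stirling's formula, the binomial coefficient in \eqref{eq:dloe} is a constant times $e^{-x_i^2}+O_p(n^{-1}e^{-x_i^2/2})$. Up to this error, sums of \eqref{eq:dloe} are midpoint Riemann sums, of mesh $n^{-1/2}$, for the function $\prod_{i<j}|x_i^2-x_j^2|\prod_ix_ie^{-x_i^2}$ on $(0,\infty)^p$. The region $\max x_i<(a+p)/\sqrt n$ is a union of cells.

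This function and its product with $(\max x_i)^k$ are Lipschitz, and smooth off the diagonals, with Gaussian decay. On a cell that meets no diagonal, the midpoint value differs from the mean by $O(n^{-1})$ times a Gaussian factor. On the other cells the difference is $O(n^{-1/2})$ times a Gaussian factor, but their total Gaussian measure is $O(n^{-1/2})$. The total error is thus $O(n^{-1})$. Now substitute $y_i=2x_i^2$.
\end{proof}

\begin{remark}
With $m_k=\E(\lambda_p/2)^{k/2}$ we obtain
\[
\E H^k=m_kn^{k/2}+k(p-\tfrac32)\,m_{k-1}n^{(k-1)/2}+O(n^{k/2-1}).
\]
This agrees with \cite[Theorem~2]{Feierl} if $k=1$ or $p=1$. For $k\ge2$, the 2008 version of that theorem has $p-1-k/2$ in place of $k(p-\frac32)$. The reason is a factor $k$ missing from the $\tau_p$-term in its Lemma~5.
\end{remark}

We now turn to growing $p$. Until the end of the proof of Theorem~\ref{thm:range} we assume that $\eps\le\eps_0$, where $\eps_0$ is a small absolute constant, and $o(1)$ refers to $\eps\to0$. In addition to \eqref{eq:par} we use
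\begin{gather*}
\mu=\omega-p,\qquad q_0=n-\mu,\qquad r_0=\min(p,q_0),\qquad s_a=(a-\mu)/\sigma,\\
\nu=\tfrac12(n\omega)^{1/3},\qquad e_1=(n/\omega^2)^{2/3},\qquad e_2=(\omega/n^2)^{2/3}.
\end{gather*}
These quantities satisfy
\[
\mu^2=2pq_0,\qquad e_1=\frac{2\sigma}\omega=\frac{4\nu^2}{\omega^2}=\frac{\sigma^2}{\nu^2},\qquad e_2=\frac{4\nu^2}{n^2}=\frac1{4\sigma^2},\qquad e_1e_2=\frac1{4\nu^2}.
\]
If $p\le n$, then $\omega\asymp\mu\asymp\sqrt{np}$ and $q_0\asymp n$. If $p\ge n$, then $\omega\asymp p$, $\mu\asymp n$ and $q_0\asymp n^2/p$. In both cases
\begin{equation}\label{eq:orders}
e_1+e_2\asymp r_0^{-2/3}\asymp\frac{\nu^2}{\mu^2}\asymp\frac{\sigma}{\min(\omega,q_0)}\asymp\eps,\qquad\frac\sigma\mu\lesssim\eps .
\end{equation}

Put $\rho=1.4(\mu/2+r_0)$. Since $r_0\le p$ and $r_0\le\mu/\sqrt2$, we have
\begin{equation}\label{eq:rho}
\rho\asymp\mu,\qquad\rho\le\omega-\mu/60 .
\end{equation}
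Let $\cC_0$ be the clockwise boundary of $\{U:\Re U\ge1,\ |U|\le\rho/\nu\}$. It consists of a chord and an arc. Let $\cC$ be the union of $\cC_0$ and the upward line $\Re U=1$. We regard $\varphi_a(\nu U)$ as a function on $\cC_0$, and $\psi_s(U)=e^{U^3/3-sU}$ as a function on the line, and we extend both by zero to $\cC$. Finally, let
\[
P_1=\frac{U^5}5-\frac{sU^3}2+\frac{s^2U}4,\qquad P_2=\frac{U^5}5-\frac{sU^3}3 .
\]

Two lemmas prepare the main theorem of this section. The first contains all the asymptotic analysis.

\begin{lemma}\label{lem:symbol}
There are absolute constants $\kappa,c_1,C_1>0$ such that the following holds with $w(s)=e^{C_1s_--c_1s_+}$. Let $s=s_a$ satisfy $|s|\le\eps^{-1/20}$. Then $\cC_0$ encloses all poles of $\varphi_a(\nu U)$ in the right half-plane, and on $\cC$ we have
\begin{align}
|\varphi_a(\nu U)|+|\psi_s(U)|(1+|P_1|+|P_2|)&\lesssim w(s)e^{-2\kappa|U|^2},\label{eq:s1}\\
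|\varphi_a(\nu U)-\psi_s(U)(1+e_1P_1+e_2P_2)|&\lesssim\eps^2w(s)e^{-2\kappa|U|^2}.\label{eq:s2}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{eq:orders}, $a=(1+o(1))\mu$ and $q=(1+o(1))q_0$. Let $r=\min(p,q)$ and $r'=\max(p,q)$. Write $\sum_1$ and $\sum_2$ for sums over the points $t=t_j$ in
\[
I_1=[\tfrac a2,\tfrac a2+r]\qquad\text{and}\qquad I_2=[\tfrac a2+r',\tfrac{3a}2+r+r'],
\]
respectively. The poles in question satisfy $\nu U\in I_1$, so they are enclosed. By \eqref{eq:phi},
\begin{align}
\Psi(u):=\frac{\varphi_a'(u)}{\varphi_a(u)}&=\Bigl(\sum\nolimits_1-\sum\nolimits_2\Bigr)\frac{2t}{t^2-u^2},\notag\\
\log|\varphi_a(u)|&=\Bigl(\sum\nolimits_1-\sum\nolimits_2\Bigr)\artanh\frac{2t\Re u}{t^2+|u|^2}.\label{eq:mod}
\end{align}

Suppose that $|u|\le\mu/4$ or $u\in i\R$. The midpoint rule replaces the sums in $\Psi$ by integrals over $I_1$ and $I_2$. Because $rr'\asymp\mu^2$, the error is $O((\sum_1+\sum_2)t^{-3})=O(r_0/\mu^3)=O(\nu^{-3})$. The integrals give
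\[
\log\frac{((\frac a2+p)^2-u^2)((\frac a2+q)^2-u^2)}{((\frac a2)^2-u^2)((\frac{3a}2+p+q)^2-u^2)}=-2\artanh\Xi,
\qquad
\Xi=\frac{2n\alpha D}{n^2(\alpha^2-u^2)+D^2-\omega^2u^2},
\]
where $D=\alpha^2-\omega^2/4-u^2$. Substituting $u=\nu U$ and $\alpha=\frac\omega2(1+\frac{e_1s}2)$, we obtain
\begin{equation}\label{eq:Xi}
\begin{gathered}
\nu\Psi(\nu U)=-2\nu\artanh\Xi+O(\eps^2),\\
2\nu\Xi=\frac{d\,(1+e_1s/2)}{1+e_1d-e_2U^2+e_1e_2d^2/4},\qquad d=s+\frac{e_1s^2}4-U^2 .
\end{gathered}
\end{equation}

\emph{The chord.} Here $\Re u=\nu$. In \eqref{eq:mod} use $\artanh y\ge y$ in $\sum_2$ and $\artanh y=y+O(y^3)$ in $\sum_1$. The total error is $O(r\nu^3/\mu^3)=O(1)$, so
\[
\log|\varphi_a(\nu U)|\le\nu\Psi(i\nu|U|)+O(1).
\]
At the point $i|U|$ we have $d=s+|U|^2+o(1)$. Since $\eps|U|^2\lesssim1$, the denominator in \eqref{eq:Xi} lies between $\frac12$ and $C$. If $d\ge0$, then $-2\nu\artanh\Xi\le-cd$. If $d<0$, then $|U|^2\le s_-$, $\Xi=o(1)$ and $-2\nu\artanh\Xi\lesssim s_-$. In either case
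\begin{equation}\label{eq:chord}
\log|\varphi_a(\nu U)|\le Cs_--c(s_++|U|^2)+C .
\end{equation}

\emph{The arc.} Here $|u|=\rho$. For $t\in I_1$ we have $\rho/t\ge1.4-o(1)$, so the argument $y$ of $\artanh$ in \eqref{eq:mod} is at most $\frac{35}{37}+o(1)$. Since $\frac{37}{35}\artanh\frac{35}{37}=\frac{37}{35}\log6<1.9$, we get $\artanh y\le1.9y$. Hence
\[
\log|\varphi_a(u)|\le\Re u\cdot\Bigl(1.9\sum\nolimits_1-\sum\nolimits_2\Bigr)\frac{2t}{t^2+\rho^2}.
\]
Let $I=[\frac\mu2,\frac\mu2+r_0]$ and $\lambda=1+2\max(p,q_0)/\mu\ge1+\sqrt2$. As $\mu^2=2pq_0$, the left endpoints and the lengths of $I_1$ and $I_2$ agree with those of $I$ and $\lambda I$ up to factors $1+o(1)$. Up to such factors, the two sums therefore equal
\[
\int_I\frac{2t\,dt}{t^2+\rho^2}\asymp\frac{r_0}\mu\qquad\text{and}\qquad\int_I\frac{2t\,dt}{t^2+\rho^2/\lambda^2}.
\]
The second integrand exceeds the first by a factor of at least $2.96/(1+1.96/\lambda^2)>2.2$. Thus $\log|\varphi_a(u)|\le-c\nu r_0/\mu\le-c/\eps$. On the arc $|U|^2\asymp1/\eps$, so \eqref{eq:chord} holds there too. On the line $|\psi_s(U)|=e^{4/3-s-|U|^2}$, and \eqref{eq:s1} follows.

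\emph{The expansion.} For $|U|\ge\eps^{-1/20}$, the bound \eqref{eq:s2} follows from \eqref{eq:s1} after decreasing $\kappa$. For $|U|\le\eps^{-1/20}$, put $m=1+|s|+|U|$. Expanding \eqref{eq:Xi} and using $\nu^{-2}\lesssim\eps^2$, we get
\[
\nu\Psi(\nu U)=U^2-s+e_1\Bigl(U^4-\frac{3sU^2}2+\frac{s^2}4\Bigr)+e_2(U^4-sU^2)+O(\eps^2m^6).
\]
Integrate from $0$, where $\varphi_a=1$, and exponentiate. This gives
\[
\varphi_a(\nu U)=\psi_s(U)\bigl(1+e_1P_1+e_2P_2+O(\eps^2m^{10})\bigr),
\]
which implies \eqref{eq:s2} if $c_1\le\frac12$, $C_1\ge2$ and $\kappa\le\frac14$.
\end{proof}

For an integer $k$ put $\Phi_k(z)=f(k-z)/f(z)$, so that $\Phi_{2\alpha}(\alpha-u)=\varphi_a(u)$. If $k\ge n+p$, then $\Phi_k$ has no pole in $Z$.

\begin{lemma}\label{lem:out}
Let $|s_a|\le\eps^{-1/20}$ and $k\ge2\alpha$. Let $z=\alpha-\nu U$ with $U$ on or inside $\cC_0$. Then $\Phi_k/\Phi_{2\alpha}$ is analytic at $z$, and
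\[
|\Phi_{k+1}(z)|\le|\Phi_k(z)|,\qquad|\Phi_{k+1}(z)-\Phi_k(z)|\lesssim\frac{k-2\alpha+\nu|U|}n\,|\Phi_k(z)|.
\]
If $2\alpha+0.9\omega\le k<n+p$, then $p<n$ and $|\Phi_k(z)|\le e^{-ck\omega/n}|\Phi_{2\alpha}(z)|$.
\end{lemma}
\begin{proof}
By \eqref{eq:rec}, $\Phi_{k+1}/\Phi_k=(n-J)/(n+J)$, with $J=J(\zeta)$ and $\zeta=k-z+\frac12$. Since $|\alpha-\omega/2|=o(\nu)$, we have $\Re\zeta\ge\omega/2+k-2\alpha$. Consequently
\[
\Re J=\Re\zeta\,\Bigl(1-\frac{\omega^2}{4|\zeta|^2}\Bigr)\ge0,\qquad|J|\le2\Bigl|\zeta-\frac\omega2\Bigr|\lesssim k-2\alpha+\nu|U| .
\]
This proves the first three claims.

Under the last hypothesis $n+p>1.8\omega$, which forces $p<n$. Of the $k-2\alpha$ factors leading from $\Phi_{2\alpha}$ to $\Phi_k$, at least $k/6$ have $\Re\zeta\ge\omega$. For these, $\Re J\ge3\omega/4$ and $|J|\lesssim n$, so that $|n-J|^2/|n+J|^2=1-4n\Re J/|n+J|^2\le e^{-c\omega/n}$.
\end{proof}

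\begin{theorem}\label{thm:height}
There is an absolute constant $\eps_0>0$ such that, for all $n,p$ with $\eps\le\eps_0$, all integers $a$ and all integers $k\ge0$,
\begin{gather}
|\P\{A\le a\}-F(s_a)|\lesssim_k\eps\,(1+|s_a|)^{-k},\label{eq:main}\\
\E\Bigl(\frac{H-\omega-p+3/2}\sigma\Bigr)^k=\E\chi^k+O_k(\eps).\label{eq:mom}
\end{gather}
The rate is optimal:
\begin{equation}\label{eq:sharp}
\inf_{\mu'\in\R,\ \sigma'>0}\ \sup_{a\in\Z}\Bigl|\P\{A\le a\}-F\Bigl(\frac{a-\mu'}{\sigma'}\Bigr)\Bigr|\asymp\eps .
\end{equation}
\end{theorem}
\begin{proof}
Let $L=\log(1/\eps)/(10C_1)$, and call $a$ \emph{central} if $-L\le s_a\le\eps^{-1/20}$. In that case $w(s_a)\le\eps^{-1/10}$. Let $a_-$ and $a_+$ be the smallest and the largest central integer.

\emph{Step 1: central $a$.} Put $s=s_a$ and $h_s(U)=w(s)^{1/2}e^{-\kappa|U|^2}$. For a kernel $Q$, let $[Q]$ be the operator on $L^2(\cC,|dU|)$ with kernel
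\[
\frac1{2\pi i}\,\frac{dU}{|dU|}\,Q(U,U')\,\frac{h_s(U')}{h_s(U)} .
\]
Write $z=\alpha-\nu U$ and $z'=\alpha-\nu U'$. For $a'\ge a$ and $k=a'+p$ we have
\begin{equation}\label{eq:fred}
\P\{A\le a'\}=\det\Bigl(I-\Bigl[\frac{\nu\,\Phi_k(z)}{k-z-z'}\Bigr]\Bigr).
\end{equation}
Indeed, the residue of $\Phi_k$ at $j\in Z$ is $f(k-j)/f'(j)$. By Lemmas~\ref{lem:symbol} and~\ref{lem:out}, the contour encloses every point of $Z$ with non-zero residue and no other pole. So the powers of the operator in \eqref{eq:fred} have the same traces as the powers of the matrix $\bigl(f(k-j)/(f'(j)(k-j-j'))\bigr)_{j,j'\in Z}$, and Lemma~\ref{lem:det} applies.

For $a'=a$ the operator is $[\varphi_a(\nu U)/(U+U')]$. By Lemmas~\ref{lem:symbol} and~\ref{lem:op}(i), it equals $K_s+E$, where
\[
K_s=\Bigl[\frac{\psi_s(U)}{U+U'}\Bigr],\qquad\|E\|_1\lesssim\eps w(s).
\]
The formula $1/(U+U')=\int_0^\infty e^{-Ux}e^{-U'x}dx$ gives a factorisation $K_s=XY$ through $L^2(0,\infty)$, with $\|X\|_2,\|Y\|_2\lesssim w(s)^{1/2}$. The contour integral for the Airy function shows that $YX=\cA_s$.

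By Lemma~\ref{lem:op}(ii), $\det(I-K_s-\zeta E)=O(M(s))$ on the disc $|\zeta|\le c/(\eps w(s)(1+w(s)))$, whose radius exceeds $2$. Cauchy's estimate now yields
\begin{equation}\label{eq:central}
\P\{A\le a\}\lesssim M(s),\qquad|\P\{A\le a\}-F(s)|\lesssim\eps M(s)w(s)(1+w(s))\lesssim\eps e^{-c|s|}.
\end{equation}

\emph{Step 2: the tails.} We claim that, for every $k$,
\begin{equation}\label{eq:tails}
\P\{A\le a\}\ \ (a\le a_-)\quad\text{and}\quad\P\{A>a\}\ \ (a\ge a_+)\quad\text{are}\quad O_k\bigl(\eps^k(1+|s_a|)^{-k}\bigr).
\end{equation}
The same bounds hold for $F(s_a)\lesssim M(s_a)$ and for $1-F(s_a)$, respectively. So \eqref{eq:central} and \eqref{eq:tails} imply \eqref{eq:main}.

By \eqref{eq:central}, $\P\{A\le a\}$ is at least $c$ when $|s_a|\le1$, and it is $O(e^{-cL^{3/2}})$ at $a=a_-$. By Lemma~\ref{lem:lc}, its logarithm is concave on $a_-+2\Z$. Together with monotonicity, this gives $\P\{A\le a\}\le\exp(-cL^{1/2}|s_a|)$ for $a\le a_-$, which proves the first half of \eqref{eq:tails}.

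For $a\ge a_+$, monotonicity and \eqref{eq:central} give $\P\{A>a\}\lesssim\exp(-c\eps^{-1/20})$. This suffices if $a\le\min(n,\mu+\omega)$, because then $s_a\lesssim1/\eps$ by \eqref{eq:orders}. If $a\ge n$, the probability is zero. If $\mu+\omega<a<n$, apply \eqref{eq:fred} on the contour belonging to $\lfloor\mu\rfloor$. By Lemmas~\ref{lem:out} and~\ref{lem:op}(i), the operator has trace norm $O(e^{-c(a+p)\omega/n})$. Since $\sigma\omega/n\ge c$, we get $\P\{A>a\}\lesssim e^{-cs_a}$. Here $s_a\ge\omega/\sigma\ge c/\eps$, so \eqref{eq:tails} follows.

\emph{Step 3: moments.} Put $\tilde A=(A-\mu-\frac12)/\sigma$. Let $g\in C^2(\R)$ have first and second derivatives of polynomial growth. Summation by parts and \eqref{eq:main} give
\[
\E g(\tilde A)=\sum_ag\Bigl(\frac{s_{a-1}+s_a}2\Bigr)\bigl(F(s_a)-F(s_{a-1})\bigr)+O(\eps).
\]
The sum is a midpoint approximation to $\int g\,dF$, with error $O(\sigma^{-2})=O(\eps)$. Hence
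\begin{equation}\label{eq:test}
\E g(\tilde A)=\E g(\chi)+O(\eps),
\end{equation}
with a constant that depends only on the growth bounds for $g'$ and $g''$. The choice $g(x)=x^k$ gives \eqref{eq:mom}.

\emph{Step 4: optimality.} For a polynomial $P$, let $\cA_s^P$ be the operator on $L^2(0,\infty)$ with kernel $\frac1{2\pi i}\int P(U)\psi_s(U)e^{-U(x+y)}dU$. Put $T_P(s)=\tr((I-\cA_s)^{-1}\cA_s^P)$, so that $F'=FT_U$. Use \eqref{eq:s2} in Step~1, and expand the determinant to first order. For $s=s_a$ in a fixed compact set, the result is $\P\{A\le a\}=F(s)(1-e_1T_{P_1}-e_2T_{P_2})+O(\eps^2)$. Equivalently,
\begin{equation}\label{eq:quant}
F^{-1}(\P\{A\le a\})=s-e_1\frac{T_{P_1}(s)}{T_U(s)}-e_2\frac{T_{P_2}(s)}{T_U(s)}+O(\eps^2).
\end{equation}

Now let $s\to\infty$, and move the line of integration to $\Re U=\sqrt s$. The three polynomials take the values $\sqrt s$, $-\frac1{20}s^{5/2}$ and $-\frac2{15}s^{5/2}$ at $U=\sqrt s$. For each of them, Laplace's method gives $\tr\cA_s^P\sim P(\sqrt s)\Ai(s)/(2\sqrt s)$, and a bound of the same order for $\|\cA_s^P\|_1$. Also $\|\cA_s\|\to0$. Therefore
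\[
-T_{P_1}/T_U\sim s^2/20,\qquad-T_{P_2}/T_U\sim2s^2/15 .
\]
Fix a large constant $s^*$. Take three equally spaced integers $a$ whose $s_a$ lie within distance $1$ of $s^*$, $2s^*$ and $3s^*$. The second difference of \eqref{eq:quant} at these points is at least $c(e_1+e_2)-C\eps^2\ge c\eps$. That of an affine function of $a$ is zero. As $F'$ is bounded below on compact sets, this proves the lower bound in \eqref{eq:sharp}. The upper bound is \eqref{eq:main}.
\end{proof}

\section{Range}\label{sec:range}

To pass from the height to the range we must decouple $A$ and $B$. Put
\[
\Delta(a,b)=\P\{A\le a,B\le b\}-\P\{A\le a\}\P\{B\le b\}.
\]
The proof of the next lemma treats the two edges as blocks of one operator, as Bornemann~\cite{Bor} did for the extreme eigenvalues of the GUE.

\begin{lemma}\label{lem:cov}
If $a$ and $b$ are central, then
\[
|\Delta(a,b)|+\sigma|\Delta(a+1,b)-\Delta(a,b)|\lesssim\eps\,e^{-c|s_a|-c|s_b|}.
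\]
\end{lemma}
\begin{proof}
Write $s=s_a$, $t=s_b$, $W=2\alpha+2\beta$ and $\Lambda=1+w(s)+w(t)\lesssim\eps^{-1/10}$. Let $\gamma_+$ and $\gamma_-$ be the images of $\cC_0$ under $z=\alpha-\nu U$ and $z=-\beta+\nu U$, both positively oriented. Since $\alpha+\beta=\omega+o(\mu)$, the bound \eqref{eq:rho} shows that they lie in the strip $-\beta<\Re z<\alpha$. Each keeps a distance of at least $\mu/100$ from the opposite side of the strip.

Assign to $\gamma_+$ the elements
\[
z\mapsto2\alpha+\ell W-z\quad(\ell\ge0),\qquad z\mapsto z-\ell W\quad(\ell\ge1)
\]
of $G$. For these, $f(gz)/f(z)=\pm\Phi_k(z)$ with $k=2\alpha+\ell W$ and $k=\ell W$, respectively. Assign the remaining elements $g\ne\mathrm{id}$ to $\gamma_-$. They are described in the same way after replacing $z$ by $-z$ and $\alpha$ by $\beta$. Discard all elements with $k\ge n+p$, as they do not contribute to Lemma~\ref{lem:det}.

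Every $g\ne\mathrm{id}$ maps the open strip off itself. Comparing traces of powers as in \eqref{eq:fred}, we get $\P\{A\le a,B\le b\}=\det(I-K)$, where $K$ acts on the disjoint union of $\gamma_+$ and $\gamma_-$ with kernel
\begin{equation}\label{eq:two}
-\frac{dz}{2\pi i}\sum_{g\text{ assigned to }\gamma_\pm}\sgn(g)\,\frac{f(gz)}{f(z)}\,\frac1{gz-z'},\qquad z\in\gamma_\pm .
\end{equation}
By Lemma~\ref{lem:out}, the same contours and the corresponding elements also give an operator $K'$ for the pair $(a+1,b)$. We pass to the variable $U$, conjugate by $h_s$ and $h_t$, and regard $K$ and $K'$ as operators on $L^2(\cC)\oplus L^2(\cC)$. For complex $\tau$ write
\[
K+\tau(K'-K)=(K_s\oplus K_t)+E_1+E_2+E_3 .
\]
Here $E_3$ collects the terms with $\ell\ge1$, and $E_1$ and $E_2$ are the diagonal and the off-diagonal part of the rest. We claim that, for $|\tau|\le\sigma$,
\begin{equation}\label{eq:E}
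\|E_1\|_1\lesssim\Bigl(\eps+\frac{|\tau|}\sigma\Bigr)\Lambda,\qquad\|E_2\|_1\lesssim\sqrt{\eps w(s)w(t)},\qquad\|E_3\|_1\lesssim e^{-cp}\Lambda .
\end{equation}

First let $\tau=0$. The bound for $E_1$ is that of Step~1 above. In $E_2$ the real parts of $gz$ and $z'$ are separated by at least $\mu/100$, and $\nu/\mu\asymp\eps^{1/2}$. So the second bound follows from \eqref{eq:s1} and Lemma~\ref{lem:op}(i). In $E_3$ the separation is at least $W/2$. Lemma~\ref{lem:out} shows that such terms occur only if $p<n$, and that each carries a factor $e^{-ck\omega/n}\le e^{-c\ell p}$. Summing over $\ell$ gives the third bound.

In passing from $K$ to $K'$, each $k$ grows by at most $\ell+1$, and $gz$ moves away from the strip by the same amount. By Lemma~\ref{lem:op}(i), the change of the denominator contributes a relative amount $O((\ell+1)/\nu)=O((\ell+1)/\sigma)$ to the above bounds. By Lemma~\ref{lem:out} and $\nu/n=1/(4\sigma)$, the relative change of $\Phi_k$ is $O(|U|/\sigma)$ for $\ell=0$. For $\ell\ge1$ it is $O(\ell^2p^{1/3}|U|/\sigma)$, because $\omega\sigma/n\asymp p^{1/3}$ when $p<n$. The factor $|U|$ is absorbed by the Gaussian weight, and $\ell^2p^{1/3}$ by $e^{-c\ell p}$. This proves \eqref{eq:E}.

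Now let $|\tau|\le c\sigma/\Lambda^2$, and consider
\[
D(\zeta,\eta)=\det\bigl(I-(K_s\oplus K_t)-E_1-\zeta E_2-\eta E_3\bigr).
\]
By Lemma~\ref{lem:op}(ii), $|D|\lesssim M(s)M(t)$ for
\[
|\zeta|\le\frac{c}{\Lambda\sqrt{\eps w(s)w(t)}},\qquad|\eta|\le\frac{ce^{cp}}{\Lambda^2}.
\]
The radii for $\tau$, $\zeta$ and $\eta$ all exceed $2$, since $\sigma\ge c\eps^{-1/2}$ and $p\ge\eps^{-3/2}$. Conjugation by $I\oplus(-I)$ shows that $D(\zeta,0)$ is even in $\zeta$. Cauchy's estimates therefore give
\[
|D(1,1)-D(0,0)|\lesssim M(s)M(t)\Lambda^2\bigl(\eps w(s)w(t)+e^{-cp}\bigr)\lesssim\eps\Lambda^2M(s)M(t)w(s)w(t).
\]
The difference $D(1,1)-D(0,0)$ is analytic in $\tau$. By \eqref{eq:fred}, it equals $\Delta(a,b)$ at $\tau=0$ and $\Delta(a+1,b)$ at $\tau=1$. Cauchy's estimate in $\tau$ bounds $\Delta(a+1,b)-\Delta(a,b)$ by the same quantity times $C\Lambda^2/\sigma$. It remains to note that $\Lambda^4M(s)M(t)w(s)w(t)\lesssim e^{-c|s|-c|t|}$.
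\end{proof}

\begin{theorem}\label{thm:range}
There is an absolute constant $\eps_0>0$ such that, for all $n,p$ with $\eps\le\eps_0$, all integers $a,b,x$ and all integers $k\ge0$,
\begin{gather}
\P\{A\le a,B\le b\}=F(s_a)F(s_b)+O(\eps),\label{eq:joint}\\
\P\{R\le x\}=\P\Bigl\{\chi+\chi'\le\frac{x-2\omega+3/2}\sigma\Bigr\}+O(\eps),\label{eq:rcdf}\\
\E\Bigl(\frac{R-2\omega+1}\sigma\Bigr)^k=\E(\chi+\chi')^k+O_k(\eps).\label{eq:rmom}
\end{gather}
\end{theorem}
\begin{proof}
The number $|\Delta(a,b)|$ is at most each of $\P\{A\le a\}$, $\P\{A>a\}$, $\P\{B\le b\}$ and $\P\{B>b\}$. If $a$ or $b$ is not central, take the geometric mean of two of these bounds and use \eqref{eq:tails} and \eqref{eq:main}. Together with Lemma~\ref{lem:cov}, this gives
\begin{equation}\label{eq:Delta}
|\Delta(a,b)|\lesssim_k\eps\,(1+|s_a|)^{-k}(1+|s_b|)^{-k}\qquad\text{for all }a,b.
\end{equation}
Now \eqref{eq:joint} follows from \eqref{eq:main}.

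Define $\tilde B$ like $\tilde A$, so that $(R-2\omega+1)/\sigma=\tilde A+\tilde B$. Summation by parts gives
\[
\operatorname{Cov}(g(A),h(B))=\sum_{a,b}\bigl(g(a+1)-g(a)\bigr)\bigl(h(b+1)-h(b)\bigr)\Delta(a,b).
\]
By \eqref{eq:Delta}, $\operatorname{Cov}(\tilde A^i,\tilde B^j)=O_{i,j}(\eps)$. With \eqref{eq:mom} this proves \eqref{eq:rmom}.

For \eqref{eq:rcdf}, put $y=x-2p+2$, and let $B'$ be a copy of $B$ independent of $A$. Then
\[
\P\{A+B\le y\}-\P\{A+B'\le y\}=\sum_{a+b=y-1}\bigl(\Delta(a+1,b)-\Delta(a,b)\bigr).
\]
By Lemma~\ref{lem:cov}, the terms with $a$ and $b$ both central contribute $O(\eps)$. Each term equals
\[
\P\{A=a+1,B\le b\}-\P\{A=a+1\}\P\{B\le b\}.
\]
Hence the absolute values of the terms with $a$ not central sum to at most $\P\{A\le a_-\}+\P\{A>a_+\}$. Those with $b<a_-$ sum to at most $2\P\{B\le a_-\}$. Passing to complements, those with $b>a_+$ sum to at most $2\P\{B>a_+\}$. All these are $O(\eps)$ by \eqref{eq:tails}.

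Finally, put $v=(y-2\mu-\frac12)/\sigma=(x-2\omega+\frac32)/\sigma$. By \eqref{eq:main}, and by \eqref{eq:test} with $g=F(v-\cdot)$,
\[
\P\{A+B'\le y\}=\E F(v-\tilde A)+O(\eps)=\E F(v-\chi)+O(\eps),
\]
uniformly in $v$.
\end{proof}

We now drop the assumption that $\eps$ is small. When $p$ is of order $n^2$ or larger, the outer branches come within a bounded distance of their extreme positions.

\begin{theorem}\label{thm:dense}
Let $p\to\infty$ and $n^2/p\to\theta\in[0,\infty)$. Let $N,N'$ be independent variables with values in $\{0,1,\dots\}$ such that $\P\{N\ge q\}=\P\{N'\ge q\}=L_q(2\theta)$ for $q\ge1$. Then $(n-A,n-B)$ converges to $(N,N')$ in law and with all moments. In particular,
\[
n+2p-2-H\to N,\qquad2n+2p-2-R\to N+N'
\]
in the same sense.
\end{theorem}
\begin{proof}
Fix $q\ge1$, and assume $n\ge q$. Theorem~\ref{thm:exact}(b) with $a=n-q$, followed by Theorem~\ref{thm:fixed}, gives
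\[
\P\{A\le n-q\}=L_q\Bigl(\frac{2n^2}{n+p-q}\Bigr)+O_q(p^{-1})\to L_q(2\theta).
\]
By Lemma~\ref{lem:lc}, $\P\{A\le n-2j\}\le\P\{A\le n-2\}^j$. Since $L_2(2\theta)<1$, the tails of $n-A$ are uniformly geometric, and convergence of moments follows from convergence in law. If $\theta=0$, then $N=0$ and we are done.

Let $\theta>0$, so that $n\to\infty$ and $n/p\to0$. Take $a=n-q$ and $b=n-q'$ with $q,q'$ fixed. As $W\ge2p\ge n+p$, only the two generating reflections contribute to Lemma~\ref{lem:det}. Use the kernel \eqref{eq:two} on the circles $z=\alpha-u$ and $z=-\beta+u$, where $|u-n/2|=n/4$. For large $n$ they enclose all the relevant poles. On these circles \eqref{eq:phi} gives $|\varphi_a|\le|\Theta_q|=O_q(1)$, and likewise for $\varphi_b$. By Lemma~\ref{lem:op}(i), the diagonal blocks have bounded trace norm, and the off-diagonal blocks have trace norm $O(n/p)$. Hence $\Delta(a,b)\to0$.
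\end{proof}

\begin{remark}
Every sequence of pairs $(n,p)$ with $n+p\to\infty$ has a subsequence along which $p$ is constant, or $\eps\to0$, or the hypothesis of Theorem~\ref{thm:dense} holds. In the first case, the limit law of $R/\sqrt n$ is given by \cite[Theorem~3]{Feierl}. Its moments converge too, because $R=A+B+2p-2$ and Theorem~\ref{thm:fixed} bounds all moments of $A/\sqrt n$. The limit laws and moments of the height and the range are thus determined in every regime.
\end{remark}

\end{document}
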